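# Exact Laws for the Lengths and Lifetimes of Long Bubbles in the Peyrard-Bishop-Dauxois Model of DNA

Claude

*Autonomous unpublished manuscript*

## Abstract

We study thermally induced openings (bubbles) in the Peyrard-Bishop-Dauxois (PBD) model of DNA and in its sequence-dependent extension (ePBD). For random sequences and homopolymers in thermal equilibrium, we prove that the probability of a bubble of length $l$ is asymptotic to $Cl^{-3/2}e^{-l/\xi}$. The exponent $3/2$ does not depend on the temperature, the composition or the nonlinear stacking. We give an exact formula for the mean lifetime at every $l$ and show that it has a finite positive limit. We also prove that the whole lifetime distribution under the Hamiltonian dynamics converges as $l\to\infty$. The asymptotic results rest on two conditions on the transfer operator. Both are verified for the PBD model at 310 K, with the standard parameters and thresholds, for every sequence.

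## 1 Introduction

The strands of DNA separate locally and spontaneously, and the size and duration of these bubbles are of interest in the study of transcription. Hillebrand's thesis [1, Chapter 5] and the associated article [2] describe both properties through simulations of the PBD [3, 4] and ePBD [5] models at 310 K. There the length distribution $P_L(l)$ is fitted with a stretched exponential, and the mean lifetime $\langle t\rangle_l$ with an exponential decay towards a constant. The lifetime distributions, computed for $l\le10$, appear to settle to a common shape.

In this work we derive the behaviour of all three quantities from the Hamiltonian. Writing $\bar\mu_l$ for the lifetime distribution, we prove that as $l\to\infty$

$$P_L(l)\sim Cl^{-3/2}e^{-l/\xi},\qquad \langle t\rangle_l\to t_\infty\in(0,\infty),\qquad \bar\mu_l\to\bar\mu_\infty .$$

### 1.1 Background

Monte Carlo studies fitted the lengths with the form $l^{-c}e^{-l/\xi}$, with $c$ depending on temperature and GC content [6, 7]. Bubble probabilities can also be computed by transfer integrals [8, 9]. The closest earlier work is that of Theodorakopoulos [9], who treated homopolymers numerically. He found a temperature-dependent $c$, close to $3/2$ near melting for harmonic stacking and close to $3$ for nonlinear stacking. He also observed that $1/\xi$ matches the spectral gap.

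The value $3/2$ is the first-return exponent of a one-dimensional random walk. It is therefore natural in continuum treatments with harmonic stacking [10], and it is known rigorously for homogeneous wetting models with independent increments [11]. Here we establish it with nonlinear stacking and sequence disorder. That the averaged decay rate is governed by a negative moment of the partition function is an idea from disordered pinning models [12].

Lifetimes in the PBD model have been studied by simulation, including later work on promoters and homopolymers [13, 14]. Analytical treatments such as [15] replace the chain by a stochastic equation for the bubble size. Our formula for the mean is an application of Rice's level-crossing formula [16], and a related flux calculation was used for complete denaturation in [17]. We know of no earlier limit theorem for lifetimes under the Hamiltonian dynamics.

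Section 2 formulates the problem and Section 3 develops the tools. Lengths are treated in Section 4 and lifetimes in Section 5. In Section 6 we verify our conditions at physiological temperature, and Section 7 concludes.

## 2 Modelling Bubbles

### 2.1 The PBD and ePBD Models

Let $\omega=(\omega_n)_{n\in\mathbb Z}$ be a sequence over a finite alphabet, and let $\omega^{(n)}$ be the same sequence with site $n$ as origin. The Hamiltonian is

$$H=\sum_n\Big[\frac{p_n^2}{2m}+V_n(y_n)+W_n(y_{n-1},y_n)\Big],$$

$$V_n(y)=D_n(e^{-a_ny}-1)^2,\qquad W_n(x,y)=\frac{k_n}2\big(1+\rho e^{-\alpha(x+y)}\big)(x-y)^2 ,$$

with $\rho\ge0$ and $\alpha>0$. The positive constants $D_n,a_n$ and the opening threshold $\theta_n>0$ depend on $\omega_n$. The constant $k_n>0$ depends on $(\omega_{n-1},\omega_n)$ in the ePBD model and is fixed in the PBD model.

The canonical measure of a periodic chain cannot be normalised, so we clamp the ends, $y_{\pm N}=0$. Initial conditions are drawn from the canonical measure $\mathbb P$ at $\beta=1/k_BT$, and then evolve by Hamilton's equations, which preserve $\mathbb P$. We let $N\to\infty$ before $l\to\infty$. The existence of the first limit is part of what we prove.

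### 2.2 Formulation of the Problem

A bubble of length $l$ is the event

$$B_l=\{y_0\le\theta_0,\ \ y_j>\theta_j\text{ for }1\le j\le l,\ \ y_{l+1}\le\theta_{l+1}\}.$$

As in [1], it ends as soon as any of these inequalities fails. Let $b_l=\mathbb P(B_l)$, let $J_l$ be the rate at which orbits enter $B_l$, and let $\mu_l$ be the distribution of the duration of these visits.

In an observation window of length $\Theta$, the expected time spent in $B_l$ is $\Theta b_l$ and the expected number of recorded bubbles is $b_l+\Theta J_l$. The long-window mean lifetime is therefore $b_l/J_l$. This is the mean of $\mu_l$ unless bubbles that never end have positive probability. We make no ergodicity assumption.

By a *random sequence* we mean one with independent letters of fixed positive probabilities, with average $\mathbb E$. A homopolymer is the case of one letter. Pooling the records of all realisations gives

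$$P_L(l)=\mathbb Eb_l,\qquad\langle t\rangle_l=\frac{\mathbb Eb_l}{\mathbb EJ_l},\qquad\bar\mu_l=\frac{\mathbb E[J_l\mu_l]}{\mathbb EJ_l}.$$

### 2.3 Transfer Kernels

Put $\sigma_n^2=1/(\beta k_n)$ and $s_{i,j}=\sum_{n=i+1}^j\sigma_n^2$, and define

$$w_n=e^{-\beta(V_n-D_n)},\qquad G_n=(2\pi\sigma_n^2)^{-1/2}e^{-\beta W_n},\qquad K_n(x,y)=G_n(x,y)w_n(y).$$

The kernel $G_n$ is symmetric. It is bounded by $g_{\sigma_n^2}(x-y)$, where $g_s$ is the centred Gaussian density of variance $s$. For open sites we use, on $x,y>0$,

$$o_n=w_n1_{(\theta_n,\infty)},\qquad Q_n(x,y)=o_{n-1}^{1/2}(x)\,G_n(x,y)\,o_n^{1/2}(y).$$

Operator products are written $K_{i,j}=K_{i+1}\cdots K_j$, with $K_{i,i}$ the identity, and likewise for other kernels. With lengths in Å, set $I=[-1,0]$ and $\varphi(x)=e^{-\gamma x}$, where $\gamma=\min(\alpha,a_{\min}/2)$. Our two conditions are as follows.

**(H1)** There are $c,F>0$ such that $K_{0,n}(x,y)\ge ce^{Fn}$ for all $x,y\in I$, $n\ge1$ and $\omega$.

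**(H2)** The sum $\sum_{n\ge0}\big[(Q_{0,n}\varphi)(x)+(\varphi Q_{-n,0})(x)\big]$ is bounded uniformly in $x>0$ and $\omega$.

Condition (H1) says that no sequence has melted. For a homopolymer it says that $K$ has an eigenvalue above the continuum edge $1$, which is the entire bound phase. Condition (H2) excludes a bound state lying wholly above the threshold.

Both conditions are symmetric under reflection of the chain, so every statement below has a mirror image. Constants $c,C>0$ never depend on $N$, $l$ or $\omega$.

## 3 Some Mathematical Tools

### 3.1 The Bound Chain

We first show that the chain forgets its distant parts. The contraction argument follows Hairer and Mattingly [18], and related estimates for unnormalised kernels appear in [19]. Fix $\varepsilon>0$ with $\varepsilon^2\sigma_n^2<F$ for all $n$, and put $\chi(x)=e^{-\varepsilon|x|}$.

**Lemma 1.** *Assume (H1).*

*(a) If $c1_I\le f\le C\chi$, then $K_{i,j}f\le C'\chi\,\inf_IK_{i,j}f$ for all $i\le j$.*

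*(b) Normalise $K_{i,N-1}G_N(\cdot,0)$ to have infimum $1$ on $I$. These functions are bounded below on compact sets, and converge as $N\to\infty$, uniformly in $x$ and $\omega$, to a function $v_i^+$. We have $K_1v_1^+=\lambda(\omega)v_0^+$ with $c\le\lambda\le C$. If two sequences agree on the sites $0,\dots,j$, their values of $v_0^+$ and $\lambda$ differ by at most $Ce^{-cj}$.*

*Proof.* The weight $w_n$ tends to $1$ at $+\infty$ and to $0$ at $-\infty$. Hence there is a compact interval $\mathcal C$ outside which

$$K_n1\le e^{F/2},\qquad K_n\chi\le e^{F/2}\chi .$$

Everywhere, $K_n1\le C$ and $K_n\chi\le C\chi$, and $K_n(x,y)\le C\chi(x)$ for $y\in\mathcal C$. Also $K_n$ is bounded below on compact sets.

(a) Put $u_n=K_{n,j}f$ and $c_n=\inf_Iu_n$. By (H1), $c_i\ge ce^{F(n-i)}c_n$ for $n\ge i$. Moreover $\int_{\mathcal C}u_n\le Cc_{n-1}$. Splitting the integral according to the first site $n>i$ with $y_n\in\mathcal C$ gives

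$$u_i\le C\chi\Big[\sum_{n=i+1}^je^{F(n-i)/2}c_{n-1}+e^{F(j-i)/2}c_j\Big]\le C\chi\,c_i .$$

(b) Take $f=G_N(\cdot,0)$ and $v_n=u_n/c_n$. By (a), $v_n\le C\chi$ and $c\le c_{n-1}/c_n\le C$. One application of $K_{n+1}$ then bounds $v_n$ below on compact sets.

Consider a block $P=(c_j/c_i)K_{i,j}$ of fixed large length $n_0=j-i$, so that $Pv_j=v_i$. Configurations avoiding $\mathcal C$ at the sites $i+1,\dots,j$ contribute at most $Ce^{-Fn_0/2}\le1/4$ to $P1$. The others contribute at most a multiple of $v_i$, because $1_{\mathcal C}\le Cv_n$. Thus, for some $B\ge1$,

$$P1\le\tfrac14+Bv_i .$$

The set $E=\{v_i\ge1/(20B)\}$ lies in a fixed compact interval. So there is $\delta\in(0,1)$ such that $P(x,y)\ge\delta v_i(x)\nu(y)$ for $x\in E$, where $\nu=1_I/\int_Iv_j$.

Put $\eta=\delta/(2B)$ and suppose $|f|\le v_j+\eta$. Then $|\nu(f)|\le2$, and

$$|Pf-\delta\nu(f)v_i|\le\begin{cases}(1-\delta/2)v_i+\eta/4&\text{on }E,\\ v_i+\eta/4+5\eta Bv_i\le v_i+\eta/2&\text{off }E.\end{cases}$$

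Both bounds are at most $\kappa(v_i+\eta)$ for a fixed $\kappa<1$. Iterating over blocks, for bounded $f$ the function $(c_j/c_0)K_{0,j}f$ is within $Ce^{-cj}\|f\|_\infty$ of a multiple of $v_0$.

Now take a second chain, marked by primes, with the same letters on $0,\dots,j$. Exchanging the chains if necessary, assume $c_j/c_0\ge c_j'/c_0'$. Choosing $f=v_j'$ shows that $v_0'$ is within $Ce^{-cj}$ of a multiple of $v_0$. Taking infima over $I$ shows that this multiple is $1+O(e^{-cj})$. This proves convergence and the stated dependence on $\omega$, with $\lambda=\inf_IK_1v_1^+$. □

Let $v_i^-$ be the mirror image of $v_i^+$, and put

$$\zeta_i=\int v_i^-w_iv_i^+,\qquad\Lambda_{i,j}=\prod_{n=i}^{j-1}\lambda(\omega^{(n)})\ge ce^{F(j-i)}.$$

By Lemma 1, the density of $(y_i,\dots,y_j)$ converges in $L^1$, uniformly in $\omega$, to

$$\frac{v_i^-(y_i)w_i(y_i)\,\prod_{n=i+1}^jK_n(y_{n-1},y_n)\;v_j^+(y_j)}{\zeta_i\Lambda_{i,j}} .\tag{1}$$

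At finite $N$ the density has the same form and obeys the same bounds.

### 3.2 The Open Chain

Inside a bubble we compare the chain with Brownian motion absorbed at zero. Write $X(x)=x$, and let $\langle\cdot,\cdot\rangle$ denote integration over $(0,\infty)$.

**Lemma 2.** *Assume (H2).*

*(a) We have $Q_{0,n}\varphi\le C(1+X)(1+n)^{-3/2}$ and $\langle\varphi,Q_{0,n}(1+X)\rangle\le C$.*

*(b) The limits $h_i^+=\lim_nQ_{i,n}X$ and $h_i^-=\lim_nXQ_{-n,i}$ exist, are nonnegative, and satisfy $|h_i^\pm-X|\le C$. Uniformly in $\omega$ and in $|f|,|f'|\le\varphi$,*

$$\langle f,Q_{0,n}f'\rangle=\sqrt{2/\pi}\;s_{0,n}^{-3/2}\big[\langle f,h_0^+\rangle\langle h_n^-,f'\rangle+o(1)\big].\tag{2}$$

*Proof.* Let $q_n(x,y)=g_{\sigma_n^2}(x-y)-g_{\sigma_n^2}(x+y)$. By the reflection principle, with $s=s_{i,j}$,

$$q_{i,j}(x,y)=g_s(x-y)\big(1-e^{-2xy/s}\big)\le\sqrt{2/\pi}\;xy\,s^{-3/2}.\tag{3}$$

The two sides are asymptotic as $s\to\infty$ with $x,y$ fixed. Also $q_nX=X$ and $q_n1\le1$.

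The difference $\Delta_n=Q_n-q_n$ satisfies $|\Delta_n(x,y)|\le C\varphi(x)\varphi(y)$. Indeed, it is bounded by

$$Cg_{\sigma_n^2}(x-y)\big[e^{-a_{\min}x}+e^{-a_{\min}y}+(x-y)^2e^{-\alpha(x+y)}\big]+g_{\sigma_n^2}(x+y),$$

and the Gaussian absorbs any exponential in $|x-y|$.

Define $U_0=f$ and $U_i=fQ_{0,i-1}\Delta_i$ for $i\ge1$. Similarly define $U_n'=f'$ and $U_j'=\Delta_{j+1}Q_{j+1,n}f'$ for $j<n$. Fix a cut $z\in\{0,\dots,n\}$, expand every $Q=q+\Delta$, and locate the nearest $\Delta$ on each side of the cut. This gives

$$\langle f,Q_{0,n}f'\rangle=\sum_{0\le i\le z\le j\le n}\langle U_i,q_{i,j}U_j'\rangle .\tag{4}$$

Put $M(i,j)=\langle\varphi,Q_{i,j}\varphi\rangle$. Then $|U_i|\le Ce_i\varphi$ and $|U_j'|\le Ce_j'\varphi$, where $e_0=e_n'=1$, $e_i=M(0,i-1)$ and $e_j'=M(j+1,n)$. By (H2), both sequences have bounded sums.

We now sum (4) over $z$, which is a version of Jaffard's commutator argument [20]. By (3),

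$$(n+1)M(0,n)\le C\sum_{i\le j}e_i\,(1+j-i)^{-1/2}\,e_j' .\tag{5}$$

Hence $M(0,n)\le C/(n+1)$ for every sequence, and we insert this back into (5). One of $i$, $j-i$ and $n-j$ is at least $n/3$. Terms with $j-i\ge n/3$ sum to at most $Cn^{-1/2}$. For $i\ge n/3$ we have $e_i\le C/n$, and summation over $i$ and then $j$ again gives $Cn^{-1/2}$. The third case is symmetric. Therefore

$$M(0,n)\le C(1+n)^{-3/2}.$$

Part (a) now follows from (3) and the one-sided expansions

$$Q_{0,n}f'=\sum_{j=0}^nq_{0,j}U_j',\qquad fQ_{0,n}=\sum_{i=0}^nU_iq_{i,n}.$$

For (b), note that $Q_{0,n}X=X+\sum_{i\le n}Q_{0,i-1}\Delta_iX$ and $|\Delta_iX|\le C\varphi$. By (H2) the series converges to a bounded function. Moreover $\langle f,h_0^+\rangle=\sum_i\langle U_i,X\rangle$, with a uniform tail bound $Cr^{-1/2}$ beyond $i=r$.

Take $z=\lfloor n/2\rfloor$ in (4) and multiply by $s_{0,n}^{3/2}$. For fixed $i$ and $n-j$, the term differs from $\sqrt{2/\pi}\,\langle U_i,X\rangle\langle X,U_j'\rangle$ by $o(1)$. Terms with $j-i\ge n/4$ and $\max(i,n-j)>r$ sum to $O(r^{-1/2})$. If $j-i<n/4$, both $i$ and $n-j$ are of order $n$, so these terms sum to at most

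$$Cn^{-3/2}\sum_{i\le z\le j}(1+j-i)^{-3/2}\le C/n .$$

Letting $n\to\infty$ and then $r\to\infty$ proves (2). □

Since $h^\pm\ge X-C$, there is a useful consequence. If $0\le f,f'\le C\varphi$ are bounded below on compact subsets of $(\theta_{\max},\infty)$, then

$$cl^{-3/2}\le\langle f,Q_{1,l}f'\rangle\le Cl^{-3/2}\qquad(l\ge1).\tag{6}$$

## 4 Distributions of Bubble Lengths

We can now compute the probability of a long bubble. The effect of the chain to its left is contained in

$$f(y)=o_1^{1/2}(y)\int_{-\infty}^{\theta_0}v_0^-(x)w_0(x)G_1(x,y)\,dx ,$$

and we let $f'$ be the mirror image at the right edge. Both functions satisfy the assumptions of (6). By (1),

$$b_l=\frac{\langle f,Q_{1,l}f'\rangle}{\zeta_0\Lambda_{0,l+1}} .\tag{7}$$

**Theorem 1 (Bubble Lengths).** *Assume (H1) and (H2).*

*(a) Put $A^+(\omega)=\langle f,h_1^+\rangle/\zeta_0$ and $A^-(\omega^{(l+1)})=\langle h_l^-,f'\rangle$. These are positive continuous functions, and uniformly over all sequences*

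$$b_l=(1+o(1))\sqrt{\frac2\pi}\;\frac{A^+(\omega)A^-(\omega^{(l+1)})}{s_{1,l}^{3/2}\,\Lambda_{0,l+1}} .$$

*(b) For a random sequence there is $C\in(0,\infty)$ such that*

$$P_L(l)\sim Cl^{-3/2}e^{-l/\xi},\qquad\frac1\xi=-\lim_{n\to\infty}\frac1n\ln\mathbb E\big[\Lambda_{0,n}^{-1}\big]\ge F>0 .$$

*For a homopolymer, $1/\xi=\ln\lambda$, where $\lambda$ is the top eigenvalue of $K$.*

*Proof.* Part (a) follows from (2) and (7). Continuity in $\omega$ follows from Lemma 1 and the uniform convergence of the series for $\langle f,h_1^+\rangle$.

For (b) we use the Ruelle-Perron-Frobenius theorem [21, Chapter 1]. Let $\psi$ be a Hölder function of one-sided sequences, and let $\mathcal Lu(\omega)=\sum_se^{\psi(s\omega)}u(s\omega)$, where $s\omega$ is $\omega$ preceded by the letter $s$. The theorem provides $\kappa>0$, a continuous $\Psi>0$ and a probability measure $\nu$ such that $\kappa^{-n}\mathcal L^nu\to\nu(u)\Psi$ uniformly for continuous $u$. Moreover $\Psi\nu$ is ergodic, and gives each word of length $n$ a mass comparable to $\kappa^{-n}\exp\sum_{j<n}\psi(\omega^{(j)})$.

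By Lemma 1 we may take $\psi=\ln\mathrm{Prob}(\omega_0)-\ln\lambda(\omega)$. Let $u,u'$ depend only on the sites $|j|\le r$, and let $\bar u$ be the average of $u$ over the negative sites. For $n\ge r$,

$$\mathbb E\Big[\frac{u(\omega)u'(\omega^{(n)})}{\Lambda_{0,n}}\Big]=\mathbb E\Big[\frac{(\mathcal L^{n-r}\bar u)(\omega)\,u'(\omega^{(r)})}{\Lambda_{0,r}}\Big].$$

Multiplied by $\kappa^{-n}$, this converges to a product $\nu^+(u)\nu^-(u')$, where $\nu^\pm$ are nonzero finite positive measures. Uniform approximation extends this to continuous $u,u'$.

Under the weight $\Lambda_{0,l+1}^{-1}$, the law of $\omega_0,\dots,\omega_l$ is comparable to its law under $\Psi\nu$. By ergodicity, $s_{1,l}/l$ converges in probability to a constant $\bar\sigma^2$. It is also bounded above and below, so we may replace it by $\bar\sigma^2$ when averaging (a). This gives (b), with $\kappa=e^{-1/\xi}$ and

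$$C=\sqrt{2/\pi}\;\bar\sigma^{-3}\kappa\,\nu^+(A^+)\nu^-(A^-).\qquad\square$$

The same argument shows that the two edges of a long bubble become independent. With $\langle u\rangle_\pm=\nu^\pm(A^\pm u)/\nu^\pm(A^\pm)$, for continuous $u,u'$ we have

$$\frac{\mathbb E[b_l\,u(\omega)u'(\omega^{(l+1)})]}{\mathbb Eb_l}\to\langle u\rangle_+\langle u'\rangle_- .\tag{8}$$

## 5 Distributions of Bubble Lifetimes

### 5.1 The Mean Lifetime

A bubble is born or ends when one of $l+2$ sites crosses its threshold. Let $b_{l,j}$ be the density of $y_j$ at $\theta_j$, jointly with the other $l+1$ constraints of $B_l$. For $1\le j\le l$,

$$b_{l,j}=\frac{(fQ_{1,j})(\theta_j)\,(Q_{j,l}f')(\theta_j)}{\zeta_0\Lambda_{0,l+1}},\tag{9}$$

where values at thresholds are limits from above. The density $b_{l,0}$ is given by (7) with $f$ replaced by $f^\circ(y)=o_1^{1/2}(y)v_0^-(\theta_0)w_0(\theta_0)G_1(\theta_0,y)$, and $b_{l,l+1}$ is its mirror image.

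**Theorem 2 (Mean Lifetimes).** *For every sequence and every $l$,*

$$\frac{b_l}{J_l}=\sqrt{2\pi\beta m}\;\frac{b_l}{\sum_{j=0}^{l+1}b_{l,j}} .\tag{10}$$

*Under (H1) and (H2), uniformly in $\omega$,*

$$J_l/b_l=R^+(\omega)+R^-(\omega^{(l+1)})+o(1),$$

*where $R^+$ is the positive continuous function*

$$R^+=\frac{\langle f^\circ,h_1^+\rangle+\sum_{j\ge1}(fQ_{1,j})(\theta_j)\,h_j^+(\theta_j)}{\sqrt{2\pi\beta m}\;\langle f,h_1^+\rangle}$$

*and $R^-$ is its mirror image. For a random sequence, $\langle t\rangle_l\to t_\infty=1/(\langle R^+\rangle_++\langle R^-\rangle_-)$.*

*Proof.* Momenta are Gaussian and independent of positions, and the positive part of $p_j/m$ has mean $(2\pi\beta m)^{-1/2}$. The inward and outward fluxes through the face $y_j=\theta_j$ therefore both equal $(2\pi\beta m)^{-1/2}b_{l,j}$. Orbits that meet a face tangentially, or two faces at once, form a null set. Summing over faces gives (10).

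Put $d_j=1+\min(j,l+1-j)$. Lemma 2(a) and (6) show that, conditionally on $B_l$, the density of $y_j$ within distance $1$ of $\theta_j$ is at most $Cd_j^{-3/2}$. In particular,

$$b_{l,j}/b_l\le Cd_j^{-3/2},\qquad c\le J_l/b_l\le C,\tag{11}$$

where the lower bound comes from $j=0$ and (6).

For fixed $j$, apply (2) to the last factor of (9), with the test function $Q_{j+1}(\theta_j,\cdot)\le C\varphi$. The right-edge factor cancels against that of $b_l$, so

$$b_{l,j}/b_l\to(fQ_{1,j})(\theta_j)h_j^+(\theta_j)/\langle f,h_1^+\rangle .$$

The case $j=0$ and the right edge are treated in the same way. By (11) we may sum these limits, and (8) gives the last claim. □

### 5.2 The Limiting Distribution

The full distribution depends on the nonlinear dynamics. We will show that over a fixed time it is decided by finitely many sites near the edges. The locality estimate is of the kind used by Lanford, Lebowitz and Lieb [22].

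**Theorem 3 (Lifetime Distributions).** *Assume (H1) and (H2), and let the sequence be random. For each $l$, the lifetime distribution has a weak limit $\bar\mu_l$ as $N\to\infty$. As $l\to\infty$, $\bar\mu_l$ converges weakly to a probability distribution $\bar\mu_\infty$ on $(0,\infty)$.*

*Proof.* We begin at finite $N$. Let $\mathbb P_l=\mathbb P(\,\cdot\mid B_l)$, let $\tau$ be the first exit time from $B_l$, and put $S_l(t)=\mathbb P_l(\tau>t)$. Constants may depend on $t$ in Steps 1–3. Invariance of $\mathbb P$ implies, for every observable $\mathcal O\ge0$,

$$\int1_{\{s<\tau\}}\,\mathcal O(s)\,d\mathbb P_l\le\int\mathcal O\,d\mathbb P_l .\tag{12}$$

*Step 1: Local energies.* We claim that every moment of

$$E_j=1+p_j^2+V_j(y_j)+(y_j-y_{j-1})^2$$

is bounded under $\mathbb P_l$, uniformly in $j$. By symmetry we need only treat $j\le l/2+1$.

At open sites $V_j\le D_j$. For $2\le j\le l/2+1$, the pair $(y_{j-1},y_j)$ has density at most $C(fQ_{1,j-1})(x)g_{\sigma_j^2}(x-y)(1+y)$, and Lemma 2(a) applies.

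The sites $j\le0$ form a chain with terminal function

$$l^{3/2}1_{\{x\le\theta_0\}}\big\langle G_1(x,\cdot)o_1^{1/2},Q_{1,l}f'\big\rangle .$$

By Lemma 2(a) and (6), this lies between $c1_I$ and $C\chi$. Lemma 1(a) then bounds the pair density by $C\chi(x)w_{j-1}(x)G_j(x,y)w_j(y)\chi(y)$. For the bond $(0,1)$ the bound is $C\chi(x)w_0(x)G_1(x,y)(1+|y|)$. The claim follows.

Since $e^{-a_jy}\le1+\sqrt{V_j/D_j}$, the force $\mathcal F_j$ on site $j$, its first derivatives and $dE_j/ds$ are bounded by polynomials in the neighbouring $E_i$. Applying (12) to the time derivative of $E_j^p$ shows that $\sup_{s\le t\wedge\tau}E_j$ also has all moments bounded.

Take $r$ large, $l>4r$, and a small fixed $\epsilon>0$. Let $\mathcal G$ be the event that $E_j\le r^\epsilon$ up to time $t\wedge\tau$ at all sites within $r+2$ of the edges $0$ and $l+1$. Then $\mathbb P_l(\mathcal G^c)\le C/r$.

*Step 2: Locality.* Consider the triples $(y_{j-1},y_j,y_{j+1})$ whose Morse energies and squared increments are at most $r^\epsilon$. This set is convex. For small $\epsilon$, the force $\mathcal F_j$ is bounded by $L=Cr$ and is $L$-Lipschitz on it. Extend $\mathcal F_j$ to $\mathbb R^3$ with the same bounds.

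Let $\tilde y$ solve the equations with these extended forces on $|j|\le r$, with the true initial data and with the sites $\pm(r+1)$ frozen. On $\mathcal G$ and for $s\le t\wedge\tau$, the differences $\delta_n=\max_{|j|\le n}|y_j-\tilde y_j|$ satisfy

$$\delta_r(s)\le\frac{Ls^2}m,\qquad\delta_n(s)\le\frac Lm\int_0^s(s-s')\delta_{n+1}(s')\,ds'\quad(n<r).$$

Iteration gives $\delta_n\le2(Lt^2/m)^k/(2k)!$ with $k=r-n+1$. For large $r$ and $n\le r/2$, this is below $\delta=e^{-r}$.

Let $\mathcal S_r^+$ be the event that $\tilde y$ satisfies the constraints of $B_l$ at the sites $0\le j\le r/2$, with margin greater than $\delta$, throughout $[0,t]$. Define $\mathcal S_r^-$ likewise at the right edge. We claim that

$$|S_l(t)-\mathbb P_l(\mathcal S_r^+\cap\mathcal S_r^-)|\le Cr^{-1/2}.\tag{13}$$

Suppose first that $\mathcal G$ and both events hold but $\tau\le t$. Then the exit occurs at a site farther than $r/2$ from both edges. By (11), the flux through those faces bounds the probability by $Cr^{-1/2}$.

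Suppose instead that $\mathcal G$ holds and $\tau>t$, but one of the events fails. Then $\min_{[0,t]}|y_j-\theta_j|\le2\delta$ for one of $O(r)$ sites. By (12) and the density bound preceding (11), such a minimum occurs at time $0$ or $t$ with probability at most $C\delta$.

At an interior minimum $p_j=0$, so the site stays within $CL\delta$ of its threshold for a time $\sqrt\delta$. The expected time spent in this strip before $t\wedge\tau$ is at most $CL\delta$, by (12). The probability is therefore at most $CL\sqrt\delta$. Summing over sites proves (13).

*Step 3: The two limits.* For fixed $l$, Steps 1 and 2 apply equally to a single window extending $r$ sites beyond both edges. They approximate $S_l(t)$, uniformly in $N$, by the probability of an event involving finitely many sites. By (1), $S_l(t)$ converges as $N\to\infty$, uniformly in $\omega$.

In this limit, the Markov property of (1) gives

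$$\mathbb P_l(\mathcal S_r^+\cap\mathcal S_r^-)=\frac{\langle f_r,Q_{r+1,l-r}f_r'\rangle}{\langle f,Q_{1,l}f'\rangle}.$$

Here $f_r(y)=(fQ_{1,r+1})(y)\,\mathbb P_l(\mathcal S_r^+\mid y_{r+1}=y)$, and $f_r'$ is its mirror image. The function $f_r$ does not depend on $l$, is continuous in $\omega$, and is at most $C_r\varphi$.

By (2), the ratio equals $u_r(\omega)u_r'(\omega^{(l+1)})+o(1)$ for continuous functions $u_r,u_r'$. By (8) and (13), the upper and lower limits of

$$\bar S_l(t)=\mathbb E[b_lS_l(t)]/\mathbb Eb_l$$

differ by at most $Cr^{-1/2}$. Since $r$ is arbitrary, $\bar S_l(t)$ converges for every $t$.

*Step 4: From survival to lifetimes.* At finite $N$, regard $\mu_l$ as the normalised entry flux. By Liouville's theorem, following each entering orbit until its exit carries $J_l\,d\mu_l\,ds$ onto $\mathbb P$ restricted to a subset of $B_l$. Almost every remaining point of $B_l$ has its whole past in $B_l$, and by Poincaré recurrence never leaves. Thus

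$$b_lS_l(t)=\text{const}+J_l\int(\tau-t)_+\,d\mu_l .$$

It follows that $\bar S_l$ is convex, with right derivative $-\bar\mu_l((t,\infty))/\langle t\rangle_l$. The derivatives of convergent convex functions converge at all but countably many $t>0$. Together with Theorem 2, this gives convergence of $\bar\mu_l((t,\infty))$ at all but countably many $t$, first in $N$ and then in $l$. No mass escapes to infinity, since the mean of $\mu_l$ is at most $b_l/J_l\le C$.

*Step 5: No mass escapes to zero.* Call a site near if $d_j\le r$. The map from entry to exit preserves flux. So by (11), both occur at near sites except with $\mu_l$-probability $Cr^{-1/2}$.

Two near sites have a bounded joint density around their thresholds under $\mathbb P_l$, again by Lemma 2(a) and (6). Hence, except with a probability that tends uniformly to zero with $\eta$, the following hold at entry:

- the entering site has $|p_j|>\eta$;
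- every other near site is farther than $\eta$ from its threshold;
- all near momenta are at most $1/\eta$ in modulus.

Steps 1 and 4 give $\int\!\int_0^\tau\mathcal F_j^2\,ds\,d\mu_l\le C$. By the Cauchy-Schwarz and Markov inequalities, some near momentum changes by more than $\eta/2$ before $t\wedge\tau$ with probability at most $Crt/\eta^2$.

Outside these exceptional events, the entering site keeps moving inwards. If $t(\eta+1/\eta)<m\eta$, no other near site can reach its threshold, and so $\tau>t$. Letting $t\to0$, then $\eta\to0$, then $r\to\infty$ shows that $\mu_l((0,t])\to0$ uniformly in $N$, $l$ and $\omega$. □

## 6 Physiological Temperature

It remains to check our conditions for the parameters of [1]. In units of eV and Å, these are

$$(D,a)_{AT}=(0.05,\,4.2),\qquad(D,a)_{GC}=(0.075,\,6.9),\qquad\rho=2,\qquad\alpha=0.35,$$

with thresholds $\theta=1/a$. The PBD model has $k=0.025$, and the ePBD model has $0.019\le k_n\le0.028$. All decimals below are rounded values of closed-form expressions.

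**Theorem 4.** *Condition (H2) holds in both models for $310\,\mathrm K\le T\le400\,\mathrm K$ and any thresholds $\theta\ge1/a$. Condition (H1) holds in the PBD model at $310\,\mathrm K$. In particular, Theorems 1–3 hold unconditionally for the PBD model at $310\,\mathrm K$, at every GC content.*

### 6.1 The Open Region

We first show that (H2) follows if, for every stacking constant and every letter,

$$\int_\theta^\infty G(x,y)w(y)\,dy<1\qquad\text{for all }x\ge\theta_{\min}.\tag{14}$$

Put $Y_n(x,y)=G_n(x,y)o_n(y)$. Since $w\ge1$ on $y\ge0$, we have $Q_{0,n}\varphi\le CY_{0,n}\varphi$. As $x\to\infty$, $Y_n\varphi/\varphi\to e^{\gamma^2\sigma_n^2/2}>1$. On compact sets, (14) keeps $1-Y_n1$ away from zero. So for a large constant $A$, the positive function $h=A-\varphi$ satisfies $h-Y_nh\ge c\varphi$ on $[\theta_{\min},\infty)$. Telescoping gives $\sum_nY_{0,n}\varphi\le A/c$. The mirror estimate is identical.

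To verify (14) it suffices to take $\theta=1/a$. We have $0.954\le\sigma^2\le2$, and $\beta D\le1.872$ for AT and $\beta D\le2.808$ for GC. Put $z=e^{-0.7x}$. We compare the gain from the Morse attraction with the loss from stacking and the threshold.

*The gain.* Completing the square gives

$$G(x,y)\le(2\pi\sigma^2)^{-1/2}e^{0.245\sigma^2}e^{-0.7(x-y)}\le0.517\,ze^{0.7y}.$$

With $u=ay\ge1$ we have $w=e^{\beta D\phi}$, where $\phi=2e^{-u}-e^{-2u}\le0.6005$. On this range $w-1\le\beta D\phi+\kappa(\beta D\phi)^2$, with the following upper bounds.

| | $\kappa$ | $\int_1^\infty\phi\,e^{0.7u/a}du$ | $\int_1^\infty\phi^2e^{0.7u/a}du$ | $\int_\theta^\infty(w-1)e^{0.7y}dy$ |
|---|---|---|---|---|
| AT | 0.76 | 0.956 | 0.272 | 0.60 |
| GC | 0.96 | 0.828 | 0.245 | 0.61 |

Hence $\int_\theta^\infty G(w-1)\,dy\le0.32z$.

*The loss.* The region $y>x$ contributes at most $1/2$ to $\int G\,dy$. For $y<x$ we have $e^{-\alpha(x+y)}\ge z$. With $\Phi$ the standard normal distribution function, it follows that

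$$1-\int_\theta^\infty G\,dy\ge\ell(x)=\frac12-\frac{\Phi\big(\sqrt{1+2z}\,(x-0.144)/0.976\big)-\frac12}{\sqrt{1+2z}} .$$

Both $\ell$ and $z$ decrease with $x$, so on an interval it is enough to compare endpoints.

| Interval | $0.32z$ at left end | $\ell$ at right end |
|---|---|---|
| $[0.144,\,0.7]$ | $<0.290$ | $>0.297$ |
| $[0.7,\,1.1]$ | $<0.197$ | $>0.202$ |
| $[1.1,\,1.4]$ | $<0.149$ | $>0.155$ |

For $x\ge1.4$ we have $z\le0.3754$, and concavity in $z$ gives $\ell\ge\frac12[1-(1+2z)^{-1/2}]\ge0.325z$. The loss exceeds the gain everywhere, which proves (14).

### 6.2 Binding of Every Sequence

For the PBD model at 310 K we have $\sigma^2\approx1.06855$, with $\beta D\approx1.8717$ for AT and $2.8075$ for GC. We bound $\ln K_{0,n}(x,y)$ below by Jensen's inequality, using independent trial variables defined by

$$e^{-a_jy_j}=\Gamma(2/3)Z_j^{1/3},$$

where $Z_j$ has the gamma distribution of shape $1/3$ and unit scale. Up to a bounded end correction, the lower bound is a sum of site terms minus the means of $\beta W$ over the bonds.

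Both $e^{-ay}$ and $e^{-2ay}$ have mean $\Gamma(2/3)^2/\Gamma(1/3)\approx0.68446$. With $\psi$ now the digamma function, the entropy of $y$ is

$$\ln\Gamma(1/3)+\tfrac13\big(1-\psi(1/3)\big)-\ln3a\approx2.36276-\ln3a .$$

The site term is this entropy plus the mean of $\ln w$, minus $\frac12\ln(2\pi\sigma^2)\approx0.95209$. It exceeds $0.158$ for AT and $0.302$ for GC.

Weighting by $e^{-\alpha y}$ changes the gamma shape to $1/3+\alpha/(3a)$, which is $13/36$ for AT. The mean of this weight for AT is $\Gamma(2/3)^{1/12}\Gamma(13/36)/\Gamma(1/3)<0.944$. At shape $\nu$ the variance of $y$ is $\psi'(\nu)/(3a)^2$, and $\psi'(1/3)<10.10$ and $\psi'(13/36)<8.74$. An AT–AT bond therefore costs at most

$$\frac{10.10+2(0.944)^2(8.74)}{12.6^2\,\sigma^2}<0.152 .$$

For GC the mean of $e^{-\alpha y}$ is below $1$, by convexity in $\alpha/a$. With or without the weight, the means of $y$ lie in $[0,0.177]$, and the variances are at most $0.0636$ for AT and $0.0236$ for GC. A bond involving GC therefore costs at most

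$$\frac{3\,(0.0636+0.0236+0.177^2)}{2\sigma^2}<0.17 .$$

Assign half of each site term to each adjacent bond. An AT–AT bond then contributes more than $0.158-0.152$, and any other bond more than $0.23-0.17$. Thus (H1) holds with $F=0.006$, and Theorem 4 is proved. □

## 7 Conclusion

We have replaced the empirical description of long bubbles by asymptotic laws derived from the Hamiltonian. The length distribution is an exponential multiplied by $l^{-3/2}$. Wherever (H1) and (H2) hold, stretched exponentials and variable loop exponents can therefore describe it only over a finite range of lengths. The mean lifetime is a ratio of equilibrium integrals at every length. It saturates, as does the whole lifetime distribution, because the rate of ending at distance $j$ from an edge is $O(j^{-3/2})$, which is summable.

Several points remain open. For the ePBD model at 310 K we have verified (H2), but (H1) remains an assumption. Our results do not cover temperatures at which a typical random sequence is bound while some sequences have melted. We work in the canonical ensemble of a long chain, and have not proved equivalence with the finite constant-energy rings simulated in [1]. Finally, we have not determined the length at which the asymptotic laws set in, or whether $\bar\mu_\infty$ is exponential, as the data of [1, 2] suggest.
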